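\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\let\eps\varepsilon
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\dist}{{\mathsf d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Derrida--Lebowitz--Speer--Spohn equation\\
with arbitrary measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The fourth-order Derrida--Lebowitz--Speer--Spohn equation is considered on the
torus and on the whole space, in any dimension. It is shown that every finite
non-negative measure is the initial datum of exactly one weak solution, that
every weak solution arises in this way, and that narrow convergence of the data
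implies $L^1$ convergence of the solutions. On the circle, every non-zero
solution is proved to be positive and smooth outside a set of times of vanishing
$1/4$-dimensional Hausdorff measure. Finally, the entropy on the torus decays at
the optimal exponential rate, with a prefactor depending only on the mass and the
dimension.
\end{abstract}

{\small \bigskip\noindent {\bf AMS Classification.} 35K30, 35K55, 35A02, 35B65, 35B40.

}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{equ}
  u_t+\sum_{i,j=1}^d\partial_{ij}\big(u\,\partial_{ij}\log u\big)=0,
  \quad u(\cdot,0)=\mu\quad\mbox{in }\Omega,
\end{equation}
where $\Omega$ is the torus $\T^d=(\R/L\mathbb Z)^d$ or the space $\R^d$, $d\ge1$,
and $\mu$ is a finite non-negative measure. On the circle $S^1=\T^1$ the equation
reads $u_t+(u(\log u)_{xx})_{xx}=0$. We call $u=w^2$, $w\ge0$, a {\em weak
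solution} if $w\in L^2_{\rm loc}((0,\infty);H^2(\Omega))$ and
\begin{equation}\label{weak}
  \iint w^2\phi_t\,dxdt=2\iint(w\nabla^2w-\nabla w\otimes\nabla w):\nabla^2\phi\,dxdt
\end{equation}
for all $\phi\in C_c^\infty(\Omega\times(0,\infty))$. It has the {\em initial
datum} $\mu$ if $u(t)\to\mu$ narrowly, that is, against bounded continuous
functions, as $t\to0$. No bound is imposed near $t=0$. The space $H^2$ corresponds
to finite entropy production. It cannot be replaced by $H^1$, since the stationary
density $\sin^2(\pi x/L)$ would then destroy uniqueness \cite{JM08}.

The equation goes back to the work \cite{DLSS91} on interface fluctuations.
Bleher, Lebowitz and Speer \cite{BLS94} constructed positive classical solutions
on $S^1$, locally in time. Global weak solutions were obtained by J\"ungel and
Pinnau \cite{JP00} on an interval, and by Dolbeault, Gentil and J\"ungel
\cite{DGJ} on $S^1$. The latter paper is our starting point. For a density $u_0$
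with
\begin{equation}\label{logcond}
  \int_{S^1}(u_0-\log u_0)\,dx<\infty
\end{equation}
it provides a solution with $\log u\in L^2_{\rm loc}(H^2)$. It also proves
exponential decay of the entropy, and uniqueness under a regularity hypothesis on
the quotients of two solutions.

The existence theory in several dimensions is due to J\"ungel and Matthes
\cite{JM08} and to Gianazza, Savar\'e and Toscani \cite{GST09}, who treat
\eqref{equ} as the Wasserstein gradient flow of the Fisher information; see also
\cite{MMS09}. Fischer \cite{Fis13} proved uniqueness for $d\le3$ when both
$u^{1/2}$ and $u^{1/4}$ lie in $L^2(H^2)$. The most general result known to us is
that of Matthes, Savar\'e and Schlichting \cite{MSS26}. On bounded convex domains
with Neumann conditions, in any dimension, they construct a canonical semigroup
for all non-negative $L^1$ densities and characterize it by one-sided inequalities
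for $\sqrt u$. They point out that for $d\ge4$ no uniqueness theory is available
for the usual weak solutions.

These uniqueness results rest on the fact that the Hellinger distance
$\|\sqrt{u_1}-\sqrt{u_2}\|_{L^2}$ of two solutions does not increase. This says
nothing when the datum is attained only narrowly, because narrowly close densities
may have disjoint supports.

\medskip Our main result is that \eqref{equ} is well posed for {\em every} finite
non-negative measure, in {\em every} dimension: taking the initial datum is a
bijection from weak solutions onto measures, and its inverse is continuous from
the narrow topology into $L^1$ at each positive time (Theorems \ref{existence} and
\ref{unique}). There are two new steps. The first is that every solution of
\eqref{weak} satisfies the equation for $\sqrt u$, so that the hypothesis on
$u^{1/4}$ holds automatically (Theorem \ref{root}). The second is a strict form of
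the contraction. If the Hellinger distance were almost constant over a long time
interval, then the positive and negative parts of $\sqrt{u_1}-\sqrt{u_2}$ would be
almost solutions. They are disjoint, whereas solutions which start near each other
must overlap. Hence the distance drops by a fixed amount on each time scale, and
there are infinitely many scales near $t=0$.

The second result removes \eqref{logcond} from the logarithmic regularity of
\cite{DGJ}. For every $\mu\ne0$ on $S^1$, with mean value $\bar u$, we show that
\begin{equation}\label{logest}
  \int_{S^1}\log\frac{\bar u}{u(x,t)}\,dx
  +\int_t^\infty\!\!\int_{S^1}|(\log u)_{xx}|^2dxds\le\frac{CL^3}{\sqrt t},
  \quad 0<t\le L^4,
\end{equation}
with an absolute constant $C$. Moreover, $u$ is positive and smooth outside a set
of times of zero $\Hh^{1/4}$ measure (Theorem \ref{positive}). The closest earlier
result is the infinite speed of propagation proved in \cite{Fis14}. We do not show
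that the exceptional set is empty, so the question of \cite{BLS94} whether
positivity is always preserved is not settled here.

As a by-product, the decay rate $32\pi^4/L^4$ of \cite{CCT05,DGJ} holds in every
dimension, uniformly over all data of given mass, and is optimal (Theorem
\ref{longtime}).

\medskip Section \ref{sec-ro} contains the equation for the square root.
Existence and uniqueness follow in sections \ref{sec-ex} and \ref{sec-un}.
Positivity is studied in section \ref{sec-po}, and the long-time behavior in
section \ref{sec-lo}.

\section{The equation for the square root}\label{sec-ro}

Let $Q=B\times(t_1,t_2)$, with $B\subset\R^d$ a ball. A function $w\ge0$ in
$X(Q)=L^2(t_1,t_2;H^2(B))$ is a {\em local solution} if \eqref{weak} holds for all
$\phi\in C_c^\infty(Q)$. Functions on $\T^d$ are regarded as periodic functions on
$\R^d$. Both $\nabla w$ and $\nabla^2w$ vanish a.e.\ on $\{w=0\}$, and quotients by
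$w$ are set equal to zero there. We write
$$
  q=\frac{|\nabla w|^2}{w},\quad M=\nabla^2w-\frac{\nabla w\otimes\nabla w}{w},\quad
  N=|\nabla^2w|+q,
$$
and $M[W]$, $N[W]$ for the same quantities formed with another function $W$.

\begin{theorem}\label{root}
Every local solution satisfies $N^2/w\in L^1_{\rm loc}(Q)$ and
\begin{equation}\label{eqw}
  w_t+\Delta^2w=\frac{(\Delta w)^2}{w}\quad\mbox{in }\mathcal D'(Q).
\end{equation}
\end{theorem}

Equation \eqref{eqw} was derived in \cite{Fis13} under the stronger assumptions
recalled above. Our proof interpolates between two known coercivity properties:
that of $\int|M|^2$ \cite{GST09,JM08} and that of $\int(\Delta w)^2/w$
\cite{MSS26}.

\begin{proof}
We denote by $f_\delta$ a standard space-time mollification of $f$. Dominated
convergence will be used with majorants that converge in $L^1_{\rm loc}$.

{\em Step 1: integration by parts.} Let $\tau=\tr M$ and $h=Mn\cdot n$, where
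$n=\nabla w/|\nabla w|$ (any unit vector if $\nabla w=0$). Set $X_1=q\nabla w$ and
$X_2=\nabla^2w\nabla w-\Delta w\nabla w$. For a positive weight $k=k(w)$ put
$\alpha=1+wk'/(2k)$. If $w$ is smooth and positive, differentiation gives
\begin{equation}\label{div}
\begin{split}
  \diver(kX_1)&=k\,q(\tau+2h+2\alpha q),\\
  \diver(kX_2)&=k\big(|M|^2-\tau^2+2\alpha q(h-\tau)\big).
\end{split}
\end{equation}
In particular $\diver X_1=-q^2+O(q|\nabla^2w|)$. Testing with $\varphi^4$ and using
Young's inequality, we recover the estimate of Lions and Villani \cite{LV95},
$$
  \int\varphi^4q^2dx\le C\int\big(\varphi^4|\nabla^2w|^2+|\nabla\varphi|^4w^2\big)dx.
$$
By Fatou's lemma it holds for all non-negative $w\in H^2$, so that
$N\in L^2_{\rm loc}(Q)$. The Cauchy--Schwarz inequality shows that
$W=w_\delta+\delta$ satisfies
\begin{equation}\label{jensen}
  N[W]\le N_\delta,\qquad N[W]^2/W\le(N^2/w)_\delta .
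\end{equation}
Hence, by dominated convergence, the divergence of $g(w)X_j$ is given by the
classical formula whenever $g(s)$ and $sg'(s)$ are bounded and continuous on
$(0,\infty)$. For later use we integrate the first identity in \eqref{div} with
$k=1$. This gives $\int q^2\le C\int q|M|$, and so
\begin{equation}\label{MN}
  \|N\|_{L^2(\Omega)}\le C(d)\|M\|_{L^2(\Omega)}\quad\mbox{for }0\le w\in H^2(\Omega).
\end{equation}

{\em Step 2: an algebraic inequality.} For $p\in\R$ let
$$
  P_1=p(\tau+2h+2p),\qquad P_2=|M|^2-\tau^2+2p(h-\tau).
$$
If $c_0=c_0(d)>0$ is small, then both $|M|^2+c_0P_1$ and
$$
  |M|^2-2ph+(2-c_0)P_1-(1-c_0)P_2=(\tau+2p)^2+c_0\big(|M|^2-(\tau+p)(\tau+2p)\big)
$$
dominate a positive multiple of $|M|^2+p^2$. Taking convex combinations, we find
affine functions $a_1,a_2$ and $c=c(d)>0$ such that
\begin{equation}\label{alg}
  |M|^2-2\lambda ph+a_1(\lambda)P_1+a_2(\lambda)P_2\ge c(|M|^2+p^2)
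\end{equation}
for $0\le\lambda\le1$. After halving $c$, this holds for $-\kappa\le\lambda\le1$ if
$\kappa=\kappa(d)\in(0,1)$ is small.

{\em Step 3: renormalization.} For $\eps>0$ we choose
$$
  b(s)=(s^\kappa+\eps)^{-1/\kappa},\quad k(s)=-sb'(s),\quad\beta(s)=\int_0^srb(r)\,dr.
$$
Then $0<k\le b\le1/s$ and $2\alpha-2=\kappa-(1+\kappa)s^\kappa/(s^\kappa+\eps)$.
Thus $\lambda:=1/\alpha-1$ lies in $[-\kappa,1]$, and $|s\alpha'|\le\kappa$. We
claim that, with $p=\alpha q$,
\begin{equation}\label{renorm}
  \iint\beta(w)\phi_t=\iint M:\big(wb\,\nabla^2\phi-2k\,\nabla w\otimes\nabla\phi\big)
  -\iint k\phi\,\big(|M|^2-2\lambda ph\big).
\end{equation}
The integrand on the right is the expansion of $wM:\nabla^2(b(w)\phi)$. To prove
the claim, set $U=(w^2)_\delta+\delta$ and $W=\sqrt U$. Mollifying \eqref{weak} gives
$$
  \iint\beta(W)\phi_t=\iint(wM)_\delta:\nabla^2(b(W)\phi).
$$
With $S=((N^2)_\delta)^{1/2}$ we have
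$$
  |(wM)_\delta|+|\nabla^2U|+|\nabla U|^2/U\le C(wN)_\delta\le CWS.
$$
So $N[W]\le CS$, and the last integrand is bounded by $C_{\eps,\phi}\,S(S+W)$. This
majorant converges in $L^1_{\rm loc}$ and tends to zero a.e.\ on $\{w=0\}$. The
limit $\delta\to0$ yields \eqref{renorm}.

By Step 1, the field $Y=k(\alpha a_1(\lambda)X_1+a_2(\lambda)X_2)$ satisfies
$$
  |Y|\le CkN|\nabla w|,\qquad|\diver Y-k(a_1P_1+a_2P_2)|\le C\kappa\,kN^2,
$$
with $C=C(d)$. We take $\phi=\varphi^2$ in \eqref{renorm}, combine it with
$\iint\phi\diver Y=-\iint Y\cdot\nabla\phi$, and apply \eqref{alg}. For $\kappa(d)$
small enough we obtain
$$
  \iint kN^2\varphi^2\le C_\varphi\iint_{{\rm supp}\,\varphi}
  \big(w+N+kN|\nabla w||\varphi|\big).
$$
Since $k|\nabla w|^2\le q$, the last term can be absorbed, and the left-hand side
is bounded independently of $\eps$. As $\eps\to0$ we have $b,k\to1/w$ and
$\alpha\to1/2$ on $\{w>0\}$. Thus $N^2/w\in L^1_{\rm loc}$, and \eqref{renorm} becomes
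$$
  \iint w\phi_t=\iint M:\Big(\nabla^2\phi-\frac{2\nabla w\otimes\nabla\phi}{w}\Big)
  -\iint\phi\,\frac{|M|^2-qh}{w}.
$$
For smooth positive $w$ the right-hand side is $\iint wM:\nabla^2(\phi/w)$. This
equals $\iint(\Delta w\Delta\phi-\phi(\Delta w)^2/w)$, because
\begin{equation}\label{divdiv}
  \sum_{i,j}\partial_{ij}(w\,\partial_{ij}w-\partial_iw\,\partial_jw)=w\Delta^2w-(\Delta w)^2.
\end{equation}
By \eqref{jensen} the equality extends to our $w$, and \eqref{eqw} follows.
\end{proof}

We call $f\ge0$ a {\em supersolution} if
$$
  f_t+(\Delta-a)^2f\ge0\quad\mbox{in }\mathcal D'\mbox{ for every }a\in\R.
$$
For smooth positive $f$ this means $f_t+\Delta^2f\ge(\Delta f)^2/f$, so it is a
linear way of writing the one-sided formulation of \cite{MSS26}. By Theorem
\ref{root}, local solutions are supersolutions. The class is preserved by adding
positive constants and by convolution with non-negative kernels. For smooth
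positive supersolutions, the polarized form of \eqref{divdiv} gives
\begin{equation}\label{product}
  (fg)_t+\Delta^2(fg)-4\sum_{i,j}\partial_{ij}(\partial_if\,\partial_jg)
  \ge\frac{(f\Delta g-g\Delta f)^2}{fg}.
\end{equation}
By mollification, any two supersolutions in $L^2(H^1)$ therefore satisfy
\begin{equation}\label{B}
  \B_\phi(f,g):=\iint\big(fg(\Delta^2\phi-\phi_t)-4\nabla^2\phi\,\nabla f\cdot\nabla g\big)\ge0
\end{equation}
for all test functions $\phi\ge0$. Note that \eqref{weak} says $\B_\phi(w,w)=0$.

\begin{lemma}\label{compact}
A sequence of local solutions which is bounded in $X(Q)$ has a subsequence
converging in $L^2(t_1,t_2;H^1(B))$ to a local solution.
\end{lemma}

\begin{proof}
The squares are bounded in $L^1(W^{1,1})$, and their time derivatives in
$L^1(H^{-s})$ for large $s$. By \cite[Cor.~4]{Sim87} a subsequence of the squares
converges in $L^1(Q)$. The functions themselves then converge in $L^2(Q)$, and in
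$L^2(H^1)$ by interpolation. This suffices to pass to the limit in $\B_\phi(w,w)=0$.
\end{proof}

\section{Existence of solutions}\label{sec-ex}

{}From now on $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{theorem}\label{existence}
Every finite non-negative measure on $\Omega$ is the initial datum of a weak
solution of \eqref{equ}. Conversely, every weak solution $u=w^2$ has a
representative with $w\in C((0,\infty);L^2(\Omega))$ and has an initial datum
$\mu$. With $m=\mu(\Omega)$, it satisfies $\|w(t)\|^2=m$ and
\begin{gather}
  \|\partial_jw(t)\|^2\le\frac{m}{8\sqrt t},\qquad
  \int_t^\infty\|N\|^4ds\le\frac{Cm^2}{t},\label{est1}\\
  \Big|\int_\Omega\psi\,u(t)\,dx-\int_\Omega\psi\,d\mu\Big|\le Cm\,t^{1/4}\Lip\psi\label{est2}
\end{gather}
for all $t>0$, $1\le j\le d$ and all bounded Lipschitz functions $\psi$. The
constant $C$ depends only on $d$.
\end{theorem}

The first bound is an equality for the solution
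$(4\pi\sqrt t)^{-d/2}\exp(-|x|^2/(4\sqrt t))$ on $\R^d$, whose datum is a Dirac
mass.

We begin with the estimates. Mass is conserved by \eqref{weak}, using cut-off
functions if $\Omega=\R^d$, and we may assume $m>0$. Let
$\eta(x)=c\exp(-\sqrt{1+|x|^2})$ have integral one, and let
$\eta_r=r^{-d}\eta(\cdot/r)$. The {\em regularization} $W$ of $w$ is obtained by
convolution with $\eta_\delta$ in space and with a standard mollifier in time. It
is a smooth positive supersolution with $\|W(t)\|^2\le m$. Each of its space
derivatives is bounded by a multiple of $W$, which justifies the integrations by
parts below.

For two weak solutions $w_1^2$, $w_2^2$ we set
$$
  H=\|w_1-w_2\|^2,\quad
  \iota(w_1,w_2)=\frac{|w_1\nabla w_2-w_2\nabla w_1|^2}{w_1^2+w_2^2},\quad
  I=\int_\Omega\iota(w_1,w_2)\,dx.
$$
The next lemma is the Hellinger contraction of \cite{DGJ,Fis13,JP00,MSS26} with a
remainder term.

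\begin{lemma}\label{contraction}
For almost all $0<s<t$,
\begin{equation}\label{contr}
  H(t)^2+16\int_s^tI^2\,dt'\le H(s)^2.
\end{equation}
\end{lemma}

\begin{proof}
We first form $H$ and $I$ with the regularizations $W_1,W_2$. Let
$J=W_1\nabla W_2-W_2\nabla W_1$. By \eqref{product}, the function
$m_\delta=\|W_1\|^2+\|W_2\|^2$ is non-decreasing and
$$
  H'\le m_\delta'-2D,\qquad D=\int_\Omega\frac{(\diver J)^2}{W_1W_2}\,dx.
$$
The angle $\vartheta=\arctan\frac{W_2-W_1}{W_2+W_1}$ satisfies
$\nabla\vartheta=J/(W_1^2+W_2^2)$ and $4W_1W_2\vartheta^2\le(W_1-W_2)^2$. Hence
$I=-\int\vartheta\diver J\le\frac12\sqrt{DH}$, and
$$
  (H^2)'+16I^2\le2Hm_\delta'.
$$
Here $H$ is bounded by the sum of the masses. At Lebesgue points of
$t\mapsto(w_1,w_2)\in L^2(\Omega)^2$, $m_\delta$ converges to this constant sum. So
the integral of the right-hand side tends to zero, and Fatou's lemma gives
\eqref{contr}.
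\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
{\em Step 1: estimates and initial datum.} We apply Lemma \ref{contraction} to $w$
and $w(\cdot+\ell e_j)$, which have the same Lebesgue points. As $\ell\to0$ along a
sequence, $\iota/\ell^2\to|Me_j|^2/2$ a.e.\ on $\{w>0\}$. Thus
$F_j=\|\partial_jw\|^2$ satisfies, for almost all $s<t$,
\begin{equation}\label{fisher}
  F_j(t)^2+4\int_s^t\|Me_j\|^4dt'\le F_j(s)^2.
\end{equation}
Since $\int wM_{jj}\,dx=-2F_j$, we have $\|Me_j\|^2\ge4F_j^2/m$. So $F_j^{-2}$ is
non-decreasing, with derivative at least $64/m^2$ a.e.\ where it is finite.
Together with \eqref{fisher} and \eqref{MN} this proves \eqref{est1} for almost all
$t$. Summing over dyadic intervals, we also get $\int_0^t\|M\|\,ds\le C\sqrt{mt}$.

For smooth $\psi$ which is bounded together with its derivatives, \eqref{weak} gives
\begin{equation}\label{time}
  \Big|\int_\Omega(u(t)-u(s))\psi\,dx\Big|\le2\sqrt m\,\|\nabla^2\psi\|_\infty\int_s^t\|M\|\,dt'.
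\end{equation}
For bounded Lipschitz $\psi$, mollification at the optimal scale bounds the
left-hand side by $Cm^{3/4}(\int_s^t\|M\|)^{1/2}\Lip\psi$. Non-negative finite
measures are complete in the bounded Lipschitz metric, which induces narrow
convergence. Therefore $u$ extends to a narrowly continuous curve on $[0,\infty)$,
and \eqref{est2} holds. The $H^1$ bound, Rellich's theorem and conservation of mass
make $w$ continuous in $L^2(\Omega)$ for $t>0$. Consequently \eqref{contr},
\eqref{fisher} and \eqref{est1} hold for {\em all} positive times.

{\em Step 2: smooth positive data $w_0^2$ on the torus.} The function
$$
  \Psi_K(s,z)=\max_{|a|\le K}(2az-a^2s)\ge0
$$
is globally Lipschitz on $\R^2$. Hence Banach's fixed-point theorem gives a global
solution $v=v_K\in L^2_{\rm loc}([0,\infty);H^4)\cap H^1_{\rm loc}([0,\infty);L^2)$ of
$$
  v_t+\Delta^2v=\Psi_K(v,\Delta v),\quad v(\cdot,0)=w_0.
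$$
If $s_1\ge s_2$ and $a$ is the maximizer for $(s_1,z_1)$, then
$\Psi_K(s_1,z_1)-\Psi_K(s_2,z_2)\le2a(z_1-z_2)-a^2(s_1-s_2)$. Also,
$\Psi_K(s,z)\ge K^2|s|$ for $s<0$. It follows that
\begin{gather*}
  (s_1-s_2)\big(\Psi_K(s_1,z_1)-\Psi_K(s_2,z_2)\big)\le(z_1-z_2)^2,\\
  s\Psi_K(s,z)\le z^2-K^2s_-^2.
\end{gather*}
The first inequality makes the flow an $L^2$ contraction, and comparison with
translates gives $\|\nabla v(t)\|\le\|\nabla w_0\|$. The second gives
$\|v(t)\|^2+2K^2\int_0^t\|v_-\|^2\le\|w_0\|^2=m$. Since $\Psi_K\ge0$, we also have
$\int v(t)w_0\,dx\ge m-C_0t$, and so $\|v(t)-w_0\|^2\le2C_0t$. Here and below $C_0$
denotes constants depending on $w_0$ and $\Omega$.

Let $w$ be a weak* limit point of $v_K$ in $L^\infty(0,\infty;H^1)$ as
$K\to\infty$. It is non-negative, it is a supersolution, and it inherits these
bounds. By \eqref{B} with $\phi=\phi(t)$, the mass $\|w(t)\|^2$ is non-decreasing.
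It is at most $m$ and tends to $m$ as $t\to0$, so it is constant. The non-negative
distribution $\phi\mapsto\B_\phi(w,w)$ thus has total mass zero, and it vanishes.

It remains to prove $w\in L^2_{\rm loc}(H^2)$. Let $s>0$ be a Lebesgue point of
$w$. We regularize $w$, taking the time mollifier so narrow that
$\|W(s)-w(s)\|\le C_0\delta$. The defect $\nu=W_t+\Delta^2W-(\Delta W)^2/W\ge0$
then satisfies
$$
  2\int_s^\infty\!\!\int_\Omega W\nu\,dxdt\le m-\|W(s)\|^2\le C_0\delta .
$$
By \eqref{divdiv},
$$
  \frac d{dt}\int_\Omega W^2(\log W^2-1)\,dx+4\|M[W]\|^2=2\int_\Omega W\nu\log W^2dx.
$$
The entropy on the left is bounded because $W$ is bounded in $H^1$, and
$\log W^2\le C_0|\log\delta|$. Hence $\int_s^\infty\|M[W]\|^2dt$ stays bounded as
$\delta\to0$, and \eqref{MN} gives the required regularity.

{\em Step 3: general data.} On $\T^d$ we use Step 2 for $\mu*\eta_{1/n}$. By
\eqref{est1} and Lemma \ref{compact}, a subsequence of the solutions converges to a
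weak solution. Estimate \eqref{est2} passes to the limit and identifies its datum
as $\mu$. On $\R^d$ we solve the problem of period $2n$ for the restriction of
$\mu$ to $[-n,n)^d$. Since \eqref{est1} and \eqref{est2} do not involve the period,
the same argument applies, with $\psi$ of compact support. The limit belongs to
$L^2_{\rm loc}((0,\infty);H^2(\R^d))$ by lower semicontinuity.
\end{proof}

\section{Uniqueness of solutions}\label{sec-un}

For each $r>0$, narrow convergence is induced by the metric
$$
  \dist_r(\mu_1,\mu_2)=\sup\Big\{\int_\Omega\psi\,d(\mu_1-\mu_2):\ |\psi|\le1,\ \Lip\psi\le1/r\Big\}.
$$

\begin{theorem}\label{unique}
For every $\eps>0$ there is $\delta>0$, depending only on $\eps$ and $d$, with the
following property. If $u_1,u_2$ are weak solutions of \eqref{equ} whose data
$\mu_1,\mu_2$ have mass at most $m$, and if $t>0$, then
$$
  \dist_{t^{1/4}}(\mu_1,\mu_2)\le\delta m\quad\mbox{implies}\quad
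  \|u_1(t)-u_2(t)\|_{L^1(\Omega)}\le\eps m.
$$
In particular, a weak solution is determined by its initial datum.
\end{theorem}

The proof uses compactness and gives no explicit $\delta$. We first examine the
case in which the remainder in \eqref{contr} vanishes.

\begin{lemma}\label{split}
Let $w_1,w_2$ be local solutions with $w_1\nabla w_2=w_2\nabla w_1$ a.e.\ in $Q$.
Then $(w_1-w_2)_+$ is a supersolution in $Q$.
\end{lemma}

\begin{proof}
Set $z=w_1-w_2$, $\rho=w_1+w_2$, $\xi=\nabla\rho/\rho$ and $V=\Delta\rho/\rho$. The
hypothesis says $\rho\nabla w_i=w_i\nabla\rho$. Differentiating it, and using that
the gradients are parallel, we find
$$
  \nabla w_i=w_i\xi,\qquad\Delta w_i=w_iV\quad\mbox{a.e.}
$$
By Theorem \ref{root}, $\rho(V^2+|\xi|^4)\in L^1_{\rm loc}(Q)$.

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on
$[2,\infty)$, and put
$$
  \Gamma(w_1,w_2)=z\,\zeta\Big(\frac{z}{\eps(1+\rho)}\Big),\qquad
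  R_j=\frac{d^j}{d\lambda^j}\Big|_{\lambda=1}\Gamma(\lambda w_1,\lambda w_2).
$$
For $j=1,2,3$ we have $|D^j\Gamma|\le C_\eps(1+\rho)^{1-j}$, and $|R_j|\le Cz_+$
with $C$ independent of $\eps$. We mollify \eqref{eqw} for $w_i$, test with
$\phi\,\Gamma_i((w_1)_\delta,(w_2)_\delta)$, where
$\Gamma_i=\partial\Gamma/\partial w_i$, and sum over $i$. The bounds on
$D^j\Gamma$ and \eqref{jensen} allow us to let $\delta\to0$:
\begin{align*}
  \iint\Gamma\phi_t&=\sum_i\iint\Big(\Delta w_i\,\Delta(\Gamma_i\phi)
   -\Gamma_i\phi\,\frac{(\Delta w_i)^2}{w_i}\Big)\\
  &=\iint R_1(V\Delta\phi-V^2\phi)
   +\iint V\big(2R_2\,\xi\cdot\nabla\phi+(R_2V+R_3|\xi|^2)\phi\big).
\end{align*}
In the same way, $\Delta(\Gamma(w_1,w_2))=R_1V+R_2|\xi|^2$. As $\eps\to0$ we have
$\Gamma,R_1\to z_+$ and $R_2,R_3\to0$ pointwise. Dominated convergence gives
$\Delta z_+=Vz_+$ and $(z_+)_t+\Delta^2z_+=V^2z_+$. Therefore
$(z_+)_t+(\Delta-a)^2z_+=(V-a)^2z_+\ge0$.
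\end{proof}

\begin{lemma}\label{almost}
Given $0\le\phi\in C_c^\infty(Q)$ and $\sigma>0$, there is $K$ such that any four
local solutions satisfy
$$
  \B_\phi\big((w_1-w_2)_+,(w_3-w_4)_+\big)\ge-\sigma\sum_{i=1}^4\|w_i\|_{X(Q)}^2
  -K\iint_Q\big(\iota(w_1,w_2)+\iota(w_3,w_4)\big).
$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails for each $K=1,2,\dots$ All terms are homogeneous
of degree two, and positive multiples of solutions are solutions. So we may
normalize the counterexamples by $\sum_i\|w_i\|_{X(Q)}^2=1$. Then $\B_\phi$ is
bounded and less than $-\sigma$, and the integrals of $\iota$ tend to zero. By
Lemma \ref{compact}, a subsequence converges in $L^2(H^1)$ to four local solutions.
The positive parts of the differences converge in the same space, so
$\B_\phi\le-\sigma$ in the limit. By Fatou's lemma, both limit pairs satisfy the
hypothesis of Lemma \ref{split}. This contradicts \eqref{B}.
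\end{proof}

The next lemma is the strict contraction announced in the introduction.

\begin{lemma}\label{drop}
For every $\eps>0$ there are $T>3$ and $\gamma>0$, depending only on $\eps$ and
$d$, such that any two weak solutions of mass at most one with
$$
  \dist_1(\mu_1,\mu_2)\le\gamma\quad\mbox{and}\quad H(1)^2-H(T)^2\le\gamma
$$
satisfy $H(T)\le\eps$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d$. Let $z=w_1-w_2$ and
$$
  A(a,t)=\int_\Omega z_+(x,t)\,z_-(x+a,t)\,dx,\quad a\in\R^d.
$$
Since $A(0,t)=0$, \eqref{est1} gives $A(a,t)\le C|a|t^{-1/4}$. We first transfer
this smallness from times near $T$ to times near $1$.

Choose $\theta\in C_c^\infty(1,T)$ equal to one on $[2,T-1]$ and monotone on the two
remaining intervals. Choose $0\le\chi\in C_c^\infty(B_1)$ with integral one. We use
Lemma \ref{almost} on $B_1(x_0)\times(1,T)$ with
$$
  \phi=\chi(x-x_0)\theta(t),\quad\sigma=T^{-2},\quad
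  w_3=w_2(\cdot+a),\quad w_4=w_1(\cdot+a),
$$
and integrate over $x_0\in\Omega$. The terms containing derivatives of $\chi$
disappear. By \eqref{est1} and \eqref{contr},
$\|w_i\|_{L^2(1,T;H^2(\Omega))}^2\le CT$ and $\int_1^TI\,dt\le\sqrt{T\gamma}$. Hence
$$
  \int_1^2\theta'A(a,t)\,dt\le\int_{T-1}^T|\theta'|A(a,t)\,dt+\frac CT+K_T\sqrt\gamma,
$$
where $K_T$ depends only on $T$ and $d$. Let $R\ge1$ and $Z_\pm=z_\pm*\eta_R$.
Integrating against $\eta_R(a)\,da$, we find a time $t\in(1,2)$ at which
\begin{equation}\label{overlap}
  \int_\Omega z_+Z_-\,dx=\int_\Omega z_-Z_+\,dx\le\beta:=CRT^{-1/4}+K_T\sqrt\gamma.
\end{equation}

We work at this time and may assume $z\not\equiv0$. Put $Z=Z_++Z_->0$ and
$\psi=(Z_+-Z_-)/Z$. Since $|\nabla Z_\pm|\le Z_\pm/R$, we have $|\psi|\le1$ and
$\Lip\psi\le1/R$. Moreover,
$$
  |z|=z\psi+2g,\quad\mbox{where}\quad g=\frac{z_+Z_-+z_-Z_+}{Z}\le|z|.
$$
We multiply by $w_1+w_2$, integrate, and use \eqref{est2}:
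$$
  H(t)\le\int_\Omega(u_1-u_2)\psi\,dx+4\|g\|\le\gamma+\frac CR+4\|g\|.
$$
Where $|z|\le2R^{2d}Z$ we have $g^2\le2R^{2d}(z_+Z_-+z_-Z_+)$. Elsewhere the
inequality $R^{2d}\eta_R\ge\eta_{1/R}$ gives $g\le|z|\le2(|z|-|z|*\eta_{1/R})$, and
the last function has $L^2$ norm at most $C/R$ by \eqref{est1}. With
\eqref{overlap} we arrive at
$$
  H(T)\le H(t)\le\gamma+\frac CR+CR^d\sqrt\beta.
$$
It remains to choose first $R$ large, then $T$ large, and finally $\gamma$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By homogeneity let $m=1$. Since $\|u_1-u_2\|_{L^1}\le2\sqrt H$, it suffices to
obtain $H(t)\le\eps$. Take $T$ and $\gamma$ from Lemma \ref{drop}, an integer
$n\ge4/\gamma$, and $\delta=\gamma T^{-n/4}$. Let $t_j=tT^{-j}$. Since
$0\le H^2\le4$, there is $j\in\{1,\dots,n\}$ with
$H(t_j)^2-H(t_{j-1})^2\le\gamma$. For $r=t_j^{1/4}$ we also have
$\dist_r(\mu_1,\mu_2)\le T^{n/4}\delta=\gamma$. The constants in Lemma \ref{drop} do
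not depend on the period, so the lemma applies to the rescaled solutions
$(x,s)\mapsto r^du_i(rx,r^4s)$. It gives $H(t)\le H(t_{j-1})\le\eps$.
\end{proof}

\section{Positivity of the solutions on $S^1$}\label{sec-po}

For $d=1$, Theorem \ref{existence} shows that $u$ is continuous on
$S^1\times(0,\infty)$. So the set
$$
  \Sigma=\{t>0:\ \min_{S^1}u(\cdot,t)=0\}
$$
is closed in $(0,\infty)$. We set $t_*=L^4/(64\pi^4)$.

\begin{theorem}\label{positive}
Let $u$ be a non-zero weak solution on $S^1$. Then
$\log u\in L^2_{\rm loc}((0,\infty);H^2(S^1))$, and \eqref{logest} holds. Moreover,
$$
  \Hh^{1/4}(\Sigma)=0,\qquad\Sigma\subset(0,t_*],
$$
and $u$ is a positive smooth solution on $S^1\times((0,\infty)\setminus\Sigma)$.
\end{theorem}

The bound on $\Sigma$ is in the spirit of the Leray--Scheffer bound on singular
times for the Navier--Stokes equations. Positivity under a smallness condition
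goes back to \cite{BLS94,CCT05}.

\begin{proof}
By scaling, let $L=1$ and $\bar u=1$. The regularizations $W$ converge to $w$
locally uniformly. The function $y=\log W^2$ satisfies
$(e^y)_t+(e^yy_{xx})_{xx}\ge0$. Let $G$ be smooth with $G'\ge0$, and put
$a=G'-G''$. Testing with $G'(y)e^{-y}$ and integrating by parts gives
\begin{equation}\label{G}
  \frac d{dt}\int_{S^1}G(y)\,dx\ge\int_{S^1}\Big(a(y)y_{xx}^2+\frac13(a'-a'')(y)\,y_x^4\Big)dx.
\end{equation}
The choice $G(y)=y$ corresponds to the Lyapunov functional used in \cite{DGJ,JP00}.

{\em Step 1: proof of \eqref{logest}.} By \eqref{est1},
$1\le\max_xu\le1+t^{-1/4}$. Fix $s\le1$, and set $K=7+\log(1+s^{-1/4})$ and $Y=K-y$.
For small $\delta$ we have $Y\ge6$ and $\min_xY\le K+1$ on $[s,3s]$. The function
$G(y)=-\sqrt{K-y}$ has $G'\ge0$, $a\ge0$ and
$$
  a'-a''\ge\tfrac14Y^{-3/2}(1-3/Y)\ge\tfrac18Y^{-3/2}.
$$
Since $K\le Cs^{-1/2}$, the quantity $Z=\int\sqrt Y\,dx$ satisfies
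$$
  Z'\le-c\int_{S^1}\big|(Y^{5/8})_x\big|^4dx\le-c\,(\max_xY)^{5/2}+Cs^{-5/4}.
$$
As $Z^5\le(\max Y)^{5/2}$, comparison with the corresponding ordinary differential
equation gives $Z(2s)\le Cs^{-1/4}$, whatever the value of $Z(s)$. Integrating over
$(2s,3s)$, we find a time in this interval with $\max Y\le Cs^{-1/2}$. Now we use
\eqref{G} with $G(y)=y$, and $\int y\,dx\le0$, which follows from Jensen's
inequality:
$$
  \int_{3s}^\infty\!\!\int_{S^1}y_{xx}^2\,dxdt\le-\int_{S^1}y(x,3s)\,dx\le Cs^{-1/2}.
$$
The limit $\delta\to0$ proves \eqref{logest} and the regularity of $\log u$. In
particular, $\Sigma$ has Lebesgue measure zero.

{\em Step 2: the cost of lowering the minimum.} Let $\theta$ be smooth and
non-increasing, with $0<\theta\le1$ on $(-\infty,0)$ and $\theta=0$ on
$[0,\infty)$. Define
$$
  a(y)=1-\int_y^\infty e^s\theta(s)\,ds,\quad
  G'(y)=\int_0^\infty e^{-s}a(y+s)\,ds,\quad G(0)=0.
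$$
Then $G'\ge0$, $G'-G''=a\ge0$ and $a'-a''=-e^y\theta'\ge0$. The function
$\Phi(y)=G(y)-y$ vanishes for $y\ge0$ and is positive and decreasing for $y<0$.

{}From now on $y=\log u$, $\Lambda(t)=\int y\,dx$ and $E(t)=1+\int y_{xx}^2dx$. By
\eqref{G} and uniform convergence, both $\Lambda$ and $\int G(y-\ell)\,dx$, for any
$\ell\in\R$, are non-decreasing on $(0,\infty)\setminus\Sigma$. For $s<t$ outside
$\Sigma$ and $\ell=\min y(\cdot,t)$, this gives
$$
  \int_{S^1}\Phi(y(x,s)-\ell)\,dx\le\Lambda(t)-\Lambda(s).
$$
If $x_0$ is a minimum point of $y(\cdot,s)$, then
$y(x,s)\le y(x_0,s)+E(s)^{1/2}|x-x_0|^{3/2}$. Consequently,
\begin{equation}\label{cost}
  \min y(\cdot,s)\le\min y(\cdot,t)-\tfrac1{10}\quad\mbox{implies}\quad
  \Lambda(t)-\Lambda(s)\ge cE(s)^{-1/3}.
\end{equation}

{\em Step 3: the size of $\Sigma$.} Let $T\in\Sigma$ and $u(x_0,T)=0$. By
\eqref{est1}, $u(x,T)\le C_T|x-x_0|$. We insert in \eqref{time} a non-negative bump
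function of integral one and width $r$, centered at $x_0$. For $t>T$ close to $T$
and $r=(t-T)^{3/16}$ this yields
$$
  \min u(\cdot,t)\le C_T\big(r+(t-T)^{3/4}r^{-3}\big)=2C_T(t-T)^{3/16}.
$$
Choose $t_j\in(T+2^{-j-1},T+2^{-j})\setminus\Sigma$ such that $E(t_j)$ is at most
the mean of $E$ over this interval. Since $\frac3{16}\log2>\frac1{10}$, the
hypothesis of \eqref{cost} holds with $(s,t)=(t_j,t_{j-1})$ for infinitely many
$j$. Let $\nu_1$ be the Stieltjes measure of a monotone extension of $\Lambda$ from
$(0,\infty)\setminus\Sigma$, and let $\nu_2=E\,dt$. Both are locally finite on
$(0,\infty)$, and we have shown that
$$
  \limsup_{r\to0}\ \frac{\nu_1([T,T+r])}{r^{1/4}}
  \left(\frac{\nu_2([T,T+r])}{r^{1/4}}\right)^{1/3}>0.
$$
So at each point of $\Sigma$ the upper $1/4$-density of $\nu_1$ is infinite, or
that of $\nu_2$ is positive. If a Radon measure $\nu$ has upper $1/4$-density at
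least $\lambda$ on a Borel set $A$, then $\Hh^{1/4}(A)\le C\nu(A)/\lambda$
\cite[Thm.~6.9]{Mat95}. As $\nu_1$ is locally finite and $\nu_2(\Sigma)=0$, we
conclude that $\Hh^{1/4}(\Sigma)=0$.

If $t\in\Sigma$, the Poincar\'e inequality with Dirichlet conditions gives
$\pi^2\le\|w_x(t)\|^2\le1/(8\sqrt t)$, that is, $t\le t_*$.

{\em Step 4: smoothness.} Locally in time outside $\Sigma$, $u$ is bounded in
$H^1$, is bounded away from zero, and solves $u_t+u_{xxxx}=(u_x^2/u)_{xx}$ with
$u_x^2/u\in L^\infty(L^1)$. Duhamel's formula gives $u\in L^\infty_{\rm loc}(H^s)$
for $s<3/2$. Then $u_x^2/u\in L^\infty_{\rm loc}(L^2)$, which gives all $s<2$. {}From
there on $H^{s-1}$ is an algebra, and each repetition gains almost one derivative.
Regularity in time follows from the equation.
\end{proof}

\begin{remark}\rm
Suppose that the absolutely continuous part $u_0$ of $\mu$ satisfies
\eqref{logcond}. Then the estimate of \cite{DGJ} holds up to the initial time:
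$$
  \int_{S^1}\log\frac{\bar u}{u(x,t)}\,dx+\int_0^t\!\!\int_{S^1}|(\log u)_{xx}|^2dxds
  \le\int_{S^1}\log\frac{\bar u}{u_0}\,dx.
$$
Smooth positive data are attained uniformly, by Step 2 of the proof of Theorem
\ref{existence}, so for them this follows from \eqref{G}. In general one
approximates $\mu$ by $\mu*\eta_r$ and uses Jensen's inequality, Theorem
\ref{unique} and lower semicontinuity. In the other direction,
$4\int|(\sqrt u)_{xx}|^2\le\int u|(\log u)_{xx}|^2$ by \cite[Sect.~5]{DGJ}. So any
solution in the sense of \cite{DGJ} whose entropy production is locally integrable
for $t>0$ coincides with ours.
\end{remark}

\section{Exponential time decay of the solutions}\label{sec-lo}

\begin{theorem}\label{longtime}
Let $u$ be a weak solution on $\T^d$ with mass $m>0$, and let $\bar u=m/L^d$ and
$\omega=32\pi^4/L^4$. Then
$$
  \int_{\T^d}u(\cdot,t)\log\frac{u(\cdot,t)}{\bar u}\,dx
  \le\frac{L^2}{2\pi^2}\int_{\T^d}|\nabla\sqrt{u(\cdot,t)}|^2dx\le d\,m\,e^{-\omega t}
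  \quad\mbox{for }t\ge t_*.
$$
The rate $\omega$ is optimal.
\end{theorem}

\begin{proof}
The first inequality is the logarithmic Sobolev inequality of Rothaus and Weissler
on $S^1$ (see \cite[Sect.~4]{DGJ}), which extends to $\T^d$ with the same constant
by tensorization. Let $\lambda=4\pi^2/L^2$, so that $\omega=2\lambda^2$. An
integration by parts in $x_j$, as in \cite{DGJ}, and the Poincar\'e inequality give
$$
  \|Me_j\|^2\ge\|M_{jj}\|^2=\|\partial_{jj}w\|^2+\frac13\int_{\T^d}\frac{(\partial_jw)^4}{w^2}dx
  \ge\lambda F_j.
$$
By \eqref{fisher}, $F_j(t)\le F_j(s)e^{-\omega(t-s)}$. We take $s=t_*$. Then
$F_j(t_*)\le\pi^2m/L^2$ by \eqref{est1}, and $e^{\omega t_*}=\sqrt e<2$. This proves
the second inequality.

For the optimality, let $\psi=\cos(2\pi x_1/L)$ and take the datum $1+\eps\psi$. The
construction in section \ref{sec-ex} gives $F_j\le C\eps^2$ for all times, and hence
$F_j\le C\eps^2e^{-\omega t}$. By \eqref{weak}, $f(t)=\int u\psi\,dx$ solves
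$f'=-\lambda^2f+O(\eps^2e^{-2\lambda^2t})$. For small $\eps>0$ this forces
$f(t)\ge c\eps e^{-\lambda^2t}$. By the Csisz\'ar--Kullback inequality, the entropy
is at least $c\eps^2e^{-\omega t}$.
\end{proof}

\begin{remark}\rm
The closing remark of the preprint version of \cite{DGJ} states that the rate is
not optimal, because a quartic term is discarded in the proof. That term is of
higher order near equilibrium, and by Theorem \ref{longtime} it cannot improve the
exponent.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS94} P.~Bleher, J.~Lebowitz, and E.~Speer. Existence and positivity of
solutions of a fourth-order nonlinear PDE describing interface fluctuations.
{\em Comm. Pure Appl. Math.} 47 (1994), 923--942.

\bibitem{CCT05} M.~C\'aceres, J.~A.~Carrillo, and G.~Toscani. Long-time behavior for
a nonlinear fourth-order parabolic equation. {\em Trans. Amer. Math. Soc.} 357
(2005), 1161--1175.

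\bibitem{DLSS91} B.~Derrida, J.~Lebowitz, E.~Speer, and H.~Spohn. Fluctuations of a
stationary nonequilibrium interface. {\em Phys. Rev. Lett.} 67 (1991), 165--168.

\bibitem{DGJ} J.~Dolbeault, I.~Gentil, and A.~J\"ungel. A nonlinear fourth-order
parabolic equation and related logarithmic Sobolev inequalities.
arXiv:math/0409249. Revised version in {\em Commun. Math. Sci.} 4 (2006), 275--290.
Section numbers refer to the preprint.

\bibitem{Fis13} J.~Fischer. Uniqueness of solutions of the
Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models.
{\em Comm. Partial Differential Equations} 38 (2013), 2004--2047.

\bibitem{Fis14} J.~Fischer. Infinite speed of support propagation for the
Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models.
{\em NoDEA} 21 (2014), 27--50.

\bibitem{GST09} U.~Gianazza, G.~Savar\'e, and G.~Toscani. The Wasserstein gradient
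flow of the Fisher information and the quantum drift-diffusion equation.
{\em Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

\bibitem{JM08} A.~J\"ungel and D.~Matthes. The Derrida--Lebowitz--Speer--Spohn
equation: existence, nonuniqueness, and decay rates of the solutions.
{\em SIAM J. Math. Anal.} 39 (2008), 1996--2015.

\bibitem{JP00} A.~J\"ungel and R.~Pinnau. Global nonnegative solutions of a
nonlinear fourth-order parabolic equation for quantum systems.
{\em SIAM J. Math. Anal.} 32 (2000), 760--777.

\bibitem{LV95} P.-L.~Lions and C.~Villani. R\'egularit\'e optimale de racines
carr\'ees. {\em C. R. Acad. Sci. Paris S\'er. I} 321 (1995), 1537--1541.

\bibitem{MMS09} D.~Matthes, R.~McCann, and G.~Savar\'e. A family of nonlinear fourth
order equations of gradient flow type. {\em Comm. Partial Differential Equations}
34 (2009), 1352--1397.

\bibitem{MSS26} D.~Matthes, G.~Savar\'e, and A.~Schlichting. Maximal monotonicity
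and contraction semigroup for the quantum drift-diffusion
(Derrida--Lebowitz--Speer--Spohn) equation. arXiv:2608.16792, 2026.

\bibitem{Mat95} P.~Mattila. {\em Geometry of Sets and Measures in Euclidean Spaces.}
Cambridge University Press, 1995.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\end{thebibliography}

\end{document}
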